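\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rHom}{\mathcal{H}\mathit{om}}
\newcommand{\rEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\rMod}{\mathcal{M}\mathit{od}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\mmod}{\mathsf{mod}}
\newcommand{\Qch}{\mathsf{Qch}}
\newcommand{\Inj}{\mathsf{Inj}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
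\newcommand{\AAA}{\mathfrak{a}}
\newcommand{\BBB}{\mathfrak{b}}
\newcommand{\CCC}{\mathfrak{c}}
\newcommand{\PPP}{\mathfrak{p}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\ddd}{\mathcal{D}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\ooo}{\mathcal{O}}
\newcommand{\ttt}{\mathcal{T}}
\newcommand{\uuu}{\mathcal{U}}
\newcommand{\zzz}{\mathcal{Z}}

\title{Algebroid stacks and deformations of ringed topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lowen proved that algebroids classify the flat deformations of the abelian category $\Mod(\ooo)$ of a ringed space, and those of $\Qch(X)$ for a quasi-compact separated scheme. We extend the first result to ringed topoi satisfying a depth condition, with an optimal bound on the depth. This covers the \'etale topos of every quasi-separated algebraic space. For every quasi-separated scheme $X$, we show that each flat deformation of $\Qch(X)$ comes from a unique algebroid. The resulting comparison with $\Mod(\ooo)$ is a deformation equivalence for all locally noetherian schemes. It is not one in general, even if $X$ is separated, and even if $X$ is quasi-compact.
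\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Algebroids were brought into the quantization of algebraic varieties by Kontsevich \cite{Kon}, after related work of Kashiwara \cite{Kas}. In \cite{L} Lowen explained why they have to appear. For a ringed space $(X,\ooo)$, she showed that deforming the abelian category $\Mod(\ooo)$ in the sense of \cite{LV1} is the same as deforming $\ooo$ as an algebroid. For a quasi-compact separated scheme she proved the same for $\Qch(X)$. Her paper ends with the question of how generally the two abelian categories have the same deformations.

The Hochschild cohomology version of her comparison is in \cite{LV2}. Dinh Van, Liu and Lowen \cite[Theorem 5.10]{DLL} treat quasi-compact semi-separated schemes and prestacks over a field, and Barmeier and Wang \cite{BW} make the separated noetherian case explicit. The arguments of \cite{L, DLL} depend on two things. Open subsets give localizations, which lift to any deformation. For $\Qch(X)$ one needs moreover a finite affine covering with affine intersections. In this paper we dispense with both.

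\medskip

Let $S \lra R$ be a surjection of commutative coherent rings with finitely generated nilpotent kernel $I$. Let $\ttt$ be a Grothendieck topos with final object $X$.

\begin{definition}
An \emph{algebroid} on $\ttt$ is a stack of $R$-linear categories which locally has objects and in which any two objects are locally isomorphic. It is \emph{flat} if its $\rHom$-sheaves are $R$-flat. A \emph{flat deformation} of $\aaa$ is a flat $S$-linear algebroid $\bbb$ with a linear morphism $\bbb \lra \aaa$, $L \mapsto \bar L$, inducing isomorphisms $R \otimes_S \rHom(L,L') \cong \rHom(\bar L, \bar L')$.
\end{definition}

A sheaf of algebras $\ooo$ is identified with the algebroid of locally free right $\ooo$-modules of rank one. On a topological space, these deformations are the locally flat weak linear deformations of \cite{L}.

A \emph{flat deformation} of an $R$-linear abelian category $\ccc$ is a flat $S$-linear abelian category $\ddd$ (see \S\ref{parabelian}) whose subcategory $\ddd_R$ of objects killed by $I$ is identified with $\ccc$. In both cases the flat deformations, their equivalences and the isomorphisms between these form a $2$-groupoid, written $\Def(\aaa)$ or $\Def(\ccc)$. Equivalences of deformation problems will always be equivalences of $2$-groupoids.

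On an arbitrary topos Lowen's theorem is false. We need central functions to distinguish the two projections $V \times V \lra V$ away from the diagonal, except on a locus of large depth. Let $\zzz$ be the center of $\aaa$, i.e.\ the sheaf of endomorphisms of its identity.

\begin{definition}\label{separating}
Let $V \in \ttt$, with projections $s,t : V \times V \lra V$ and diagonal $\Delta$. We call $V$ \emph{$d$-separating} if there are $L \in \aaa(V)$ and $b_1, \dots, b_n \in \zzz(V)$, $n \geq 0$, with the following property. Put
$$Q = \rEnd(t^*L)/\Delta_!\Delta^*\rEnd(t^*L).$$
For every finitely presented $R$-module $M$, the Koszul cochain complex of the sections $t^*b_i - s^*b_i$ on $M \otimes_R Q$ has zero cohomology sheaves in degrees $< d$.
\end{definition}

An open subset $V$ of a topological space with $\aaa(V) \neq \varnothing$ is $d$-separating for all $d$, since $Q = 0$. Hence the next result, proved in \S\ref{parmain} and \S\ref{paretale}, contains the main theorem of \cite{L}.

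\begin{theorem}\label{main1}
Let $\aaa$ be a flat algebroid on a topos generated by $3$-separating objects. Then $\bbb \mapsto \Mod(\bbb)$ is an equivalence
$$\Def(\aaa) \cong \Def(\Mod(\aaa)).$$
This applies to the structure sheaf on the small \'etale topos of $X$ if $X$ is flat over $R$ and is a scheme, a quasi-separated algebraic space, or a stack of type \textup{(N)} below.
\end{theorem}

For quasi-coherent sheaves we consider the following two types of $X$.
\begin{itemize}
\item[(S)] Quasi-separated algebraic spaces whose diagonal is an affine morphism followed by an open immersion. This includes \emph{all quasi-separated schemes}, and all algebraic spaces with affine diagonal.
\item[(N)] Locally noetherian Deligne--Mumford stacks with quasi-compact separated diagonal, such that every point with nontrivial automorphism group has depth at least $3$ in its fiber over $\Spec R$. This includes \emph{all locally noetherian schemes}, and all locally noetherian quasi-separated algebraic spaces.
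\end{itemize}
Depth is measured on an \'etale chart. We use the \'etale topology. For a scheme, all statements and proofs hold in the Zariski topology as well. The following is proved in \S\ref{parqch}.

\begin{theorem}\label{main2}
Let $X$ be flat over $R$ and of type \textup{(S)} or \textup{(N)}.
\begin{enumerate}
\item Every flat deformation of $\Qch(X)$ is of the form $\Qch(\bbb)$ for a flat algebroid deformation $\bbb$ of $\ooo$, unique up to equivalence. The rule $\Qch(\bbb) \mapsto \Mod(\bbb)$ identifies $\Def(\Qch(X))$ with a full sub-$2$-groupoid of $\Def(\Mod(\ooo))$.
\item This sub-$2$-groupoid consists of the deformations in which every injective object of $\Qch(X)$ has a coflat lift.
\item If $X$ is of type \textup{(N)}, or is quasi-compact with affine diagonal, then
$$\Def(\Qch(X)) \cong \Def(\ooo) \cong \Def(\Mod(\ooo)).$$
\end{enumerate}
\end{theorem}

One would like (3) to hold for all schemes, and (1) for all quasi-separated algebraic spaces. Both statements are false, as we show in \S\ref{parexamples}.

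\begin{theorem}\label{main3}
Let $R = k$ be a field and $S = k[\eps]/(\eps^2)$. In \textup{(2)} and \textup{(3)} suppose $\operatorname{char} k \neq 2$.
\begin{enumerate}
\item The embedding $\Def(\Qch(X)) \lra \Def(\Mod(\ooo))$ fails to be essentially surjective for some quasi-compact quasi-separated scheme, and for some open subscheme of an affine scheme.
\item For some quasi-compact quasi-separated algebraic space $X$, there is a flat deformation of $\Qch(X)$ which comes from no algebroid.
\item The number $3$ cannot be replaced by $2$, either in Theorem \ref{main1} or in the hypothesis \textup{(N)} of Theorem \ref{main2}.
\end{enumerate}
\end{theorem}

Let us indicate the method. Given a deformation $\ddd$, we have to construct its restrictions $\ddd(V)$ to the objects $V$ of a site. After that we follow \cite{L} and take for $\bbb(V)$ the flat lifts of $\ooo_V$. The difficulty is that restriction to $V$ is no longer a localization. We regard the injectives on $V$ as a non-full subcategory of the injectives on $X$, and show by a Koszul argument that this subcategory has a unique deformation. This step is related to the \'etale descent of Hochschild homology \cite{WG} and to Kapranov's lifting of noncommutative thickenings along \'etale maps \cite{Kap}. The bound $3$ reflects the known fact that, for a smooth orbifold, a twisted sector contributes to Hochschild cohomology only from its codimension onwards \cite{Far, GK, FPSS}.

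The second ingredient is Proposition \ref{compare}, which gives descent for $\ddd$ along arbitrary coverings. The corresponding result in \cite{L} assumes that the category of descent data is flat, and this is where finite affine coverings enter. That assumption turns out to be unnecessary.

\section{Lifting exact functors under deformation}

\subsection{Introduction}

This section is purely categorical. Its aim is Theorem \ref{fibered}, which says when a deformation of the global sections of a fibered category spreads uniquely to all the fibers.

Throughout, we put $S_m = S/I^m$ and $J_m = I^m/I^{m+1}$, and $\mmod(-)$ denotes finitely presented modules. Then $J_m \in \mmod(R)$. Every object $Y$ of an $S$-linear abelian category has a finite filtration $I^mY$ whose quotients are killed by $I$. Induction along it will be called \emph{d\'evissage}. As in \cite{LV1}, we enlarge the universe when a category has to be regarded as small.

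\subsection{Flat deformations of abelian categories}\label{parabelian}

Let $\ddd$ be an $S$-linear abelian category. An object $Y$ is \emph{flat} if $- \otimes_S Y : \mmod(S) \lra \ddd$ is exact, and \emph{coflat} if $\Hom_S(-,Y)$ is exact. Exact $S$-linear functors commute with these operations. We write $Y_R = \Hom_S(R,Y)$. This is an essential subobject of $Y$. A \emph{flat lift} of $C \in \ddd_R$ is a flat $Y$ with an isomorphism $R \otimes_S Y \cong C$. A \emph{coflat lift} is a coflat $Y$ with an isomorphism $Y_R \cong C$.

Two facts hold with the same proofs as for modules. A morphism to a flat object is invertible if it is so modulo $I$. An object $Y$ is flat if $S_m \otimes_S Y$ is $S_m$-flat and $\Tor_1^S(S_m,Y) = 0$ (the local criterion).

The category $\ddd$ is \emph{flat} if $\Ext^1_S(M,-) : \ddd \lra \ddd$ is effaceable for all $M \in \mmod(S)$. We use the following results of \cite[\S\S 2--4, 6, 8]{LV1}.
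\begin{itemize}
\item[(A1)] $\ddd$ is flat if and only if all the $\Tor_1^S(M,-)$ are co-effaceable. If $\ddd$ has enough injectives, this means that the injectives are coflat. If $\ddd$ is flat, then $\ddd_{S_m}$ is flat over $S_m$.
\item[(A2)] A flat deformation of a Grothendieck category is Grothendieck.
\item[(A3)] Let $\ccc$ be a flat Grothendieck category. Its category of injectives $\Inj(\ccc)$ has flat $\Hom$-modules. If $\ddd$ is a flat deformation, then $\Inj(\ddd)$ is a \emph{flat linear deformation} of $\Inj(\ccc)$: it has flat $\Hom$-modules, and $E \mapsto E_R$ induces an equivalence $R \otimes_S \Inj(\ddd) \cong \Inj(\ccc)$. Up to equivalence, every flat linear deformation of $\Inj(\ccc)$ arises in this way.
\end{itemize}

\begin{proposition}\label{coflat}
Let $\ddd$ be any $S$-linear abelian category.
\begin{enumerate}
\item A coflat lift of an injective object of $\ddd_R$ is injective in $\ddd$. Any two such lifts of the same object are isomorphic as lifts.
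\item Suppose every object of $\ddd_R$ embeds in an injective object which has a coflat lift. Then every object of $\ddd$ embeds in such a lift, and $\ddd$ is flat.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $E$ be such a lift, and consider an extension $0 \to E \to Y \to C \to 0$ with $C \in \ddd_R$. Since $\Ext^1_S(R,E) = 0$, the sequence $0 \to E_R \to Y_R \to C \to 0$ is exact, hence split. So $\Ext^1_{\ddd}(C,E) = 0$, and $E$ is injective by d\'evissage. For a second lift $E'$, extend $E_R \lra E'$ to $E \lra E'$. This is a monomorphism as $E_R$ is essential. It splits, and the complement is zero because it has no nonzero subobject killed by $I$.

(2) An embedding $Y_R \lra E_R$ extends to an embedding $Y \lra E$, and this effaces $\Ext^1_S(M,-)$.
\end{proof}

\begin{proposition}\label{compare}
Let $\ddd$ be a flat deformation of a Grothendieck category, and let $F : \ddd \lra \ddd'$ be an exact $S$-linear functor to an arbitrary $S$-linear abelian category. If $\ddd_R \lra \ddd'_R$ is an equivalence, then so is $F$.
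\end{proposition}

\begin{proof}
For $E \in \Inj(\ddd)$, the object $FE$ is a coflat lift of the injective object $F(E_R)$ of $\ddd'_R$. By (A3) and Proposition \ref{coflat}, $FE$ is injective, and every object of $\ddd'$ embeds in some $FE$. The map $\ddd(Y,E) \lra \ddd'(FY,FE)$ is bijective for $Y \in \ddd_R$. Both sides are exact in $Y$, so it is bijective for all $Y$. Taking injective copresentations in the second variable, we see that $F$ is fully faithful. Every object of $\ddd'$ is the kernel of a map $FE^0 \lra FE^1$, and therefore lies in the essential image.
\end{proof}

\subsection{Exact functors in terms of injectives}

Let $f^* : \ccc \lra \ccc_1$ be an exact $R$-linear functor between flat Grothendieck categories, with right adjoint $f_*$. Then $f_*$ preserves injectives. Let $\ddd$ and $\ddd_1$ be flat deformations of $\ccc$ and $\ccc_1$. A \emph{lift} of $f^*$ is an exact $S$-linear functor $F : \ddd \lra \ddd_1$ with an isomorphism $F|_{\ccc} \cong f^*$. For flat linear deformations, a \emph{lift} of a linear functor $f$ is an $S$-linear functor $f'$ with an isomorphism $R \otimes_S f' \cong f$. In both cases the lifts form a groupoid.

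\begin{proposition}\label{adjoints}
Taking right adjoints gives an equivalence between the lifts $\ddd \lra \ddd_1$ of $f^*$ and the lifts $\Inj(\ddd_1) \lra \Inj(\ddd)$ of $f_* : \Inj(\ccc_1) \lra \Inj(\ccc)$. It is compatible with composition.
\end{proposition}

\begin{proof}
By d\'evissage a lift $F$ preserves coproducts, so it has a right adjoint $F_*$. This functor preserves injectives and satisfies $(F_*E)_R \cong f_*(E_R)$.

The functor $Y \mapsto \ddd_1(Y,-)$ is an anti-equivalence from $\ddd_1$ to the category of finitely presented additive functors on $\Inj(\ddd_1)$. It preserves and reflects exact sequences. The formula $\ddd_1(FY,E) = \ddd(Y,F_*E)$ thus shows that natural transformations between lifts correspond bijectively to those between their right adjoints on injectives.

Let $\varphi$ be a lift of $f_*$. For $Y \in \ccc$ and $E \in \Inj(\ddd_1)$ we have
$$\ddd(Y,\varphi E) = \ccc(Y, f_*(E_R)) = \ddd_1(f^*Y,E).$$
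The functor $\ddd(Y,\varphi-)$ is exact in $Y$, and finitely presented functors are closed under extensions. By d\'evissage, for every $Y \in \ddd$ it has the form $\ddd_1(FY,-)$. This defines an exact lift $F$ whose right adjoint restricts to $\varphi$.
\end{proof}

\subsection{Rigid functors}\label{parrigid}

Let $\BBB$ be an $R$-linear category and $N$ a $\BBB$-bimodule on which $R$ acts centrally. We need three cohomology groups.
\begin{itemize}
\item $H^0(N)$ consists of the families $n_B \in N(B,B)$ commuting with all morphisms.
\item $H^1(N)$ is the group $\Der(\BBB,N)$ of $R$-linear derivations, modulo the inner ones.
\item $H^2(N)$ is the group of classes of square-zero extensions $0 \to N \to \PPP \to \BBB \to 0$ of $R$-linear categories with the same objects. These need not split over $R$.
\end{itemize}
They are additive in $N$. A short exact sequence $0 \to N' \to N \to N'' \to 0$ gives an exact sequence
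\begin{multline*}
0 \to H^0(N') \to H^0(N) \to H^0(N'') \to H^1(N') \\ \to H^1(N) \to H^1(N'') \to H^2(N') \to H^2(N).
\end{multline*}
The first six terms come from the snake lemma for $\prod_B N(B,B) \lra \Der(\BBB,N)$. The last connecting map pulls back $\BBB \oplus N \lra \BBB \oplus N''$ along the section given by a derivation. The pullback splits exactly when the derivation lifts to $N$, and the extensions obtained are those whose pushout to $N$ splits.

An element $z$ of the center of $\BBB$ defines a bimodule endomorphism $\delta z : n \mapsto zn - nz$ of $N$. These endomorphisms commute with each other.

\begin{proposition}\label{koszul}
Let $z_1, \dots, z_n$ be central in $\BBB$. If the Koszul cochain complex $K^\bullet$ of $\delta z_1, \dots, \delta z_n$ on $N$ has zero cohomology in degrees $0,1,2$, then $H^i(N) = 0$ for $i = 0,1,2$.
\end{proposition}

\begin{proof}
First, $\delta z$ induces zero on each $H^i(N)$. For $i = 0$ this is clear. A derivation $D$ satisfies $zD(x) - D(x)z = xD(z) - D(z)x$, so $\delta z \circ D$ is inner. For an extension $\PPP$, lift the components of $z$ to $\PPP$. The commutator with this lift is a derivation $\PPP \lra N$ extending $\delta z$, and it splits the pushout along $\delta z$. Consequently $N = K^0 \lra K^1 = N^n$ induces zero on $H^i$.

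By hypothesis $N \subset K^1$, the quotient $C^1 = K^1/N$ embeds in $K^2$, and $C^2 = K^2/C^1$ embeds in $K^3$. Each $K^j$ is a finite sum of copies of $N$. The zero map $H^0(N) \lra H^0(K^1)$ is injective, so $H^0(N) = 0$, and hence $H^0(C^1) = H^0(C^2) = 0$. Now the zero map $H^1(N) \lra H^1(K^1)$ is injective, so $H^1(N) = 0$. The exact sequence $H^0(C^2) \to H^1(C^1) \to H^1(K^2)$ gives $H^1(C^1) = 0$. So the zero map $H^2(N) \lra H^2(K^1)$ is injective too.
\end{proof}

For an $R$-linear functor $f : \BBB \lra \AAA$, let $N_f$ be the cokernel of the map of $\BBB$-bimodules $\BBB(-,-) \lra \AAA(f-,f-)$.

\begin{definition}
Suppose $\AAA$ and $\BBB$ have flat $\Hom$-modules. We call $f$ \emph{rigid} if it is faithful, $N_f$ has flat values, and $H^i(M \otimes_R N_f) = 0$ for $i = 0,1,2$ and all $M \in \mmod(R)$. An exact functor $f^*$ between flat Grothendieck categories is \emph{rigid} if it has a right adjoint whose restriction to injectives is rigid.
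\end{definition}

\begin{proposition}\label{rigid}
Let $f^* : \ccc \lra \ccc_1$ be rigid and let $\ddd$ be a flat deformation of $\ccc$.
\begin{enumerate}
\item There are a flat deformation $\ddd_1$ of $\ccc_1$ and a lift $F : \ddd \lra \ddd_1$ of $f^*$.
\item Let $F : \ddd \lra \ddd_1$ be any such lift. Suppose $g^* : \ccc_1 \lra \ccc_2$ and $g^*f^*$ are rigid, and let $\ddd_2$ be a flat deformation of $\ccc_2$. Then $G \mapsto GF$ is an equivalence from the lifts $\ddd_1 \lra \ddd_2$ of $g^*$ to the lifts $\ddd \lra \ddd_2$ of $g^*f^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (A3) and Proposition \ref{adjoints} we may work with the functors $g : \CCC \lra \BBB$ and $f : \BBB \lra \AAA$ between the categories of injectives. Primes will denote flat linear deformations and lifts. Since isomorphisms lift modulo $I$, we may assume that deformations have the same objects as the original categories and that lifts reduce exactly to the given functors. An isomorphism of lifts is then a natural isomorphism congruent to $1$ modulo $I$.

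(1) Replace $\AAA$ by the category with the objects of $\BBB$ and with $\Hom$-modules $\AAA(fB,fB')$, and do the same with $\AAA'$. Then $\BBB \subset \AAA$, with quotient $N = N_f$. We construct $S_m$-flat subcategories $\BBB_m$ of $\AAA_m = S_m \otimes_S \AAA'$ with $R \otimes_S \BBB_m = \BBB$, starting from $\BBB_1 = \BBB$.

Put $J = J_m$ and let $\PPP \subset \AAA_{m+1}$ be the inverse image of $\BBB_m$. The kernel of $\PPP \lra \BBB_m$ is $J \otimes_R \AAA$, and $J\PPP = J \otimes_R \BBB$. So we have a square-zero extension of $S_m$-linear categories
$$0 \lra J \otimes_R N \lra \PPP/J\PPP \lra \BBB_m \lra 0.$$
As $\BBB_m$ is $S_m$-flat, it remains exact after applying $R \otimes_{S_m} -$, and it is the pullback of the resulting extension of $\BBB$. The latter splits since $H^2(J \otimes_R N) = 0$. Let $\BBB_{m+1} \subset \PPP$ be the inverse image of the image of a splitting. It is an extension of $\BBB_m$ by $J\BBB_{m+1} = J \otimes_R \BBB$, and is therefore $S_{m+1}$-flat by the local criterion. For large $m$ we obtain the required $\BBB' \subset \AAA'$.

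(2) For $M \in \mmod(R)$ there is an exact sequence of $\CCC$-bimodules
$$0 \lra M \otimes_R N_g \lra M \otimes_R N_{fg} \lra M \otimes_R N \lra 0, \qquad N = N_f(g-,g-).$$
Hence $H^0(M \otimes_R N) = H^1(M \otimes_R N) = 0$. By the local criterion $f' : \BBB' \lra \AAA'$ is faithful with flat cokernel. Thus $N' = N_{f'}(g-,g-)$ satisfies $I^mN'/I^{m+1}N' = J_m \otimes_R N$.

Let $h' : \CCC' \lra \AAA'$ lift $fg$. Suppose that the classes of all the $h'(x)$ in $N'$ lie in $I^mN'$. This is true for $m = 1$. Modulo $I^{m+1}N'$ these classes define a derivation $\CCC \lra J_m \otimes_R N$. It is inner, say $x \mapsto xn - nx$. Lift the components of $n$ to $I^m\AAA'$ and replace $h'$ by $(1+n)h'(1+n)^{-1}$. The classes now lie in $I^{m+1}N'$. After finitely many steps they vanish, and then $h' = f'g'$ for a lift $g'$ of $g$.

Finally let $u : f'g'_1 \cong f'g'_2$ be an isomorphism of lifts. The classes of its components lie in $IN'$. If they lie in $I^mN'$, then by naturality they define an element of $H^0(J_m \otimes_R N) = 0$, so they lie in $I^{m+1}N'$. Hence $u = f'(v)$. Since $f'$ and $f$ are faithful, $v$ is unique, natural and congruent to $1$ modulo $I$.
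\end{proof}

\subsection{Fibered categories with rigid restrictions}

Let $\uuu$ be a small category and let $\uuu^+$ be obtained from it by formally adjoining a final object $X$. We view fibered categories as pseudofunctors. Let $\ccc$ be a fibered category of $R$-linear Grothendieck categories on $\uuu^+$ with exact restriction functors. A \emph{flat deformation} of $\ccc$ is a fibered category $\ddd$ of flat $S$-linear abelian categories with exact restriction functors, together with an equivalence $\ccc \cong \ddd_R$. These form a $2$-groupoid $\Def(\ccc)$.

\begin{theorem}\label{fibered}
If all the $\ccc(U)$ are flat and all the restriction functors are rigid, then $\Def(\ccc) \lra \Def(\ccc(X))$ is an equivalence.
\end{theorem}

\begin{proof}
Let $\ddd(X)$ be a flat deformation of $\ccc(X)$. By Proposition \ref{rigid}(1), choose for each $U$ a flat deformation $\ddd(U)$ and a lift $P_U : \ddd(X) \lra \ddd(U)$ of the restriction, with $P_X = 1$. For $q : V \lra U$, Proposition \ref{rigid}(2) gives a lift $q^* : \ddd(U) \lra \ddd(V)$ and an isomorphism $\theta_q : q^*P_U \cong P_V$. For $r : W \lra V$ it gives a unique isomorphism $r^*q^* \cong (qr)^*$ compatible with the $\theta$'s. The cocycle condition can be checked after composition with $P_U$, where it holds by construction. So $\ddd(X)$ extends to a deformation of $\ccc$.

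Let $\ddd, \ddd'$ be deformations of $\ccc$ and let $\Phi_X : \ddd(X) \lra \ddd'(X)$ be an equivalence of deformations. Proposition \ref{rigid}(2), with $g^* = 1$, gives lifts $\Phi_U : \ddd(U) \lra \ddd'(U)$ of the identity and isomorphisms $\Phi_UP_U \cong P'_U\Phi_X$. Each $\Phi_U$ is an equivalence by Proposition \ref{compare}. The lifts $\Phi_Vq^*$ and $q^*\Phi_U$ become canonically isomorphic after composition with $P_U$. This determines an isomorphism between them, compatible with composition by uniqueness. So $\Phi_X$ extends to an equivalence $\Phi : \ddd \lra \ddd'$.

For two equivalences $\Phi, \Psi : \ddd \lra \ddd'$, an isomorphism $\Phi_X \cong \Psi_X$ induces $\Phi_UP_U \cong \Psi_UP_U$, and hence a unique $\Phi_U \cong \Psi_U$. These are compatible with restrictions, again by uniqueness.
\end{proof}

\section{Deformations of ringed topoi}

In \S\ref{paralgebroid} we identify, on any topos, the deformations of an algebroid with those of its fibered category of modules. By Theorem \ref{fibered} it then remains to prove that restriction functors are rigid. We do this for all modules in \S\ref{parmain} and for quasi-coherent ones in \S\ref{parqch}.

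Throughout, $\uuu$ is a small full generating subcategory of $\ttt$, and the adjoined object of $\uuu^+$ stands for the final object $X$ of $\ttt$. Stacks on $\ttt$ are equivalent to stacks on $\uuu$ for the induced topology \cite[Chapter II]{Gir}.

\subsection{Modules over algebroids}\label{parmodules}

Let $\aaa$ be a flat algebroid. An \emph{$\aaa$-module} is a linear morphism from $\aaa\op$ to the stack of sheaves of $R$-modules. We obtain a stack $\rMod(\aaa) : U \mapsto \Mod(\aaa|_U)$, which contains $\aaa$ by the Yoneda embedding. For $L \in \aaa(U)$, the functor $Y \mapsto Y(L) = \rHom(L,Y)$ identifies $\Mod(\aaa|_U)$ with the category of right $\rEnd(L)$-modules.

As for sheaves of rings, restriction along $q : V \lra U$ has a right adjoint $q_*$ and an exact left adjoint $q_!$, and both commute with base change. Indeed, these statements are local on $U$. The modules $q_!L$ are flat and generate, so $\Mod(\aaa|_U)$ is a flat Grothendieck category by (A1). If $\bbb$ is a flat deformation of $\aaa$, then $\aaa$ is the stack associated to $R \otimes_S \bbb$. Hence $\rMod(\bbb)_R \cong \rMod(\aaa)$.

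In order to treat quasi-coherent modules at the same time, we fix a full substack $\ccc$ with
$$\aaa \subset \ccc \subset \rMod(\aaa)$$
which is closed under kernels, cokernels and extensions, and such that $\ccc(U)$ is Grothendieck for $U \in \uuu^+$. Let $\ccc_{\bbb}(U)$ consist of the $\bbb|_U$-modules having a finite filtration with quotients in $\ccc(U)$.

This subcategory is closed under kernels and cokernels. To see it, let $\ell$ denote the least length of such a filtration. For $f : Y \lra Y'$ one proves $\ell(\ker f) \leq \ell(Y)$ and $\ell(\operatorname{coker} f) \leq \ell(Y')$ by induction on $\ell(Y) + \ell(Y')$. If $\ell(Y') > 1$, choose an intermediate term $Y''$ of a shortest filtration, and consider $g : Y \lra Y'/Y''$ and $h : \ker g \lra Y''$. Then $\ker f = \ker h$, and $\operatorname{coker} f$ is an extension of $\operatorname{coker} g$ by $\operatorname{coker} h$. The case $\ell(Y) > 1$ is dual.

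It follows that $Y \in \ccc_{\bbb}(U)$ if and only if all the $I^mY/I^{m+1}Y$ lie in $\ccc(U)$. So $\ccc_{\bbb}$ is a stack of abelian categories containing $\bbb$, and $(\ccc_{\bbb})_R = \ccc$.

\subsection{From fibered deformations to algebroids}\label{paralgebroid}

The algebroid in the next proof is defined as in \cite{L}. Step 3 is a direct form of the obstruction argument of \cite{L2}.

\begin{proposition}\label{algebroid}
The rule $\bbb \mapsto \ccc_{\bbb}$ is an equivalence between
\begin{enumerate}
\item flat deformations $\bbb$ of $\aaa$ such that $\ccc_{\bbb}(U)$ is flat for all $U \in \uuu^+$;
\item flat deformations of the fibered category $\ccc$ on $\uuu^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ddd$ be as in (2).

\emph{Step 1: descent.} Let $U \in \uuu^+$ and let $\Sigma \subset \uuu/U$ be a sieve covering $U$. As the restrictions are exact, the category of descent data for $\ddd$ on $\Sigma$ is abelian, with termwise kernels and cokernels. The functor from $\ddd(U)$ to this category is exact. It is an equivalence on objects killed by $I$, because $\ccc$ is a stack. By Proposition \ref{compare} it is an equivalence. So $\ddd$ extends to a stack of abelian categories on $\ttt$, with the given category $\ddd(X)$ as global sections.

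\emph{Step 2: local projectivity.} Let $L \in \ddd(U)_{S_m}$ be $S_m$-flat, with $\bar L = R \otimes_S L \in \aaa(U)$. Consider an extension $0 \to C \to Y \to L \to 0$ in $\ddd(U)_{S_m}$. If $C \in \ccc(U)$, then by flatness it is the pullback of the extension $0 \to C \to R \otimes_S Y \to \bar L \to 0$ of $\aaa$-modules, which splits locally. By d\'evissage the extension splits locally for every $C$. Therefore the sheaf-valued functor $\rHom(L,-)$ is exact on $\ddd(U)_{S_m}$.

\emph{Step 3: local existence.} Let $L$ be as in Step 2, with $U \in \uuu$, and put $J = J_m$. We lift $L$ locally to $S_{m+1}$, working in the flat category $\ddd(U)_{S_{m+1}}$. There $\Tor_1^{S_{m+1}}(S_m,Y)$ is the kernel of $J \otimes Y \lra JY$. By (A1) there is an epimorphism $\pi : Y \lra L$ such that $J \otimes \pi$ kills this kernel. So $J \otimes \pi$ factors through a map $\varphi : JY \lra J \otimes L$.

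By Step 2, after passing to a covering, $Y/JY \lra L$ has a section. Pull back $0 \to JY \to Y \to Y/JY \to 0$ along this section and push out along $\varphi$. We get
$$0 \lra J \otimes L \lra L' \lra L \lra 0,$$
where multiplication $J \otimes L' \lra L'$ induces the identity of $J \otimes L$. By the local criterion, $L'$ is an $S_{m+1}$-flat lift of $L$. By induction, objects of $\aaa$ locally have flat lifts to $\ddd$.

\emph{Step 4: the algebroid.} Let $\bbb(U) \subset \ddd(U)$ consist of the flat $L$ with $\bar L \in \aaa(U)$. This is a stack, and it locally has objects. For $L, L' \in \bbb(U)$, Step 2 shows that $\rHom(L,L')$ is $S$-flat and that
$$R \otimes_S \rHom(L,L') = \rHom(L, \bar L') = \rHom(\bar L, \bar L').$$
Local isomorphisms $\bar L \cong \bar L'$ thus lift locally to morphisms $L \lra L'$, and these are invertible by flatness. So $\bbb$ is a flat deformation of $\aaa$.

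The functors $\ddd(U) \lra \Mod(\bbb|_U)$, $Y \mapsto \rHom(-,Y)$, are exact and compatible with restriction, and on $\ccc(U)$ they are the inclusions. They therefore take values in $\ccc_{\bbb}(U)$, and Proposition \ref{compare} gives $\ddd \cong \ccc_{\bbb}$.

\emph{Step 5: morphisms.} Start from $\bbb$ as in (1) and apply Step 4 to $\ccc_{\bbb}$. The resulting algebroid contains $\bbb$ as a full substack. It coincides with $\bbb$, since all of its objects are locally isomorphic. Hence an equivalence of deformations $\Phi : \ccc_{\bbb} \lra \ccc_{\bbb'}$ restricts to an equivalence of deformations $\phi : \bbb \lra \bbb'$. The natural isomorphisms
$$(\Phi Y)(\phi L) = \rHom(\Phi L, \Phi Y) \cong \rHom(L,Y) = Y(L)$$
identify $\Phi$, functorially in $\Phi$, with the equivalence induced by $\phi$. So restriction and extension are inverse equivalences between the two groupoids of morphisms.
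\end{proof}

\subsection{The case of separating generators}\label{parmain}

\begin{theorem}\label{theorem}
Let $\aaa$ be a flat algebroid on $\ttt$ and suppose the objects of $\uuu$ are $3$-separating. There are equivalences between
\begin{enumerate}
\item flat deformations of the algebroid $\aaa$;
\item flat deformations of the fibered category $\rMod(\aaa)$ on $\uuu^+$;
\item flat deformations of the abelian category $\Mod(\aaa)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\ccc = \rMod(\aaa)$. Then $\ccc_{\bbb} = \rMod(\bbb)$ has flat fibers, so Proposition \ref{algebroid} identifies (1) with (2). Theorem \ref{fibered} and the following proposition identify (2) with (3).
\end{proof}

\begin{proposition}\label{modrigid}
If $V$ is $3$-separating, then $q^* : \Mod(\aaa|_U) \lra \Mod(\aaa|_V)$ is rigid for every $q : V \lra U$.
\end{proposition}

\begin{proof}
Take $L$ and $b_i$ as in Definition \ref{separating}. The object $W = V \times_U V$ is a subobject of $V \times V$ containing the diagonal. We restrict $s$, $t$ and $Q$ to $W$, where the Koszul condition still holds. Put $\ooo_V = \rEnd(L)$ and $\ooo_W = \rEnd(t^*L)$, and regard modules on $V$ and $W$ as modules over these sheaves of rings. The sequence of $\ooo_W$-bimodules
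\begin{equation}\label{diagonal}
0 \lra \Delta_!\ooo_V \lra \ooo_W \lra Q \lra 0
\end{equation}
remains exact under $M \otimes_R -$, because the counit $\Delta_!\Delta^* \lra 1$ is a monomorphism. So $Q$ is $R$-flat.

Let $E, E'$ be injective modules on $V$. For an $\ooo_W$-bimodule $F$ put
$$\Phi(F) = \Hom_{\ooo_V}\bigl(t_*\rHom_{\ooo_W}(F,s^*E), E'\bigr).$$
Restriction preserves injectives. So the sections of $\rHom(F,s^*E)$ over any object of $\ttt/W$ are exact in $F$. It follows that $\Phi$ is a covariant exact $R$-linear functor. In particular it commutes with $M \otimes_R -$ for $M \in \mmod(R)$ and preserves flatness.

By base change $q^*q_*E = t_*s^*E$. Under this identification the counit $q^*q_*E \lra E$ is $t_*$ applied to $s^*E \lra \Delta_*E = \rHom(\Delta_!\ooo_V, s^*E)$. Therefore $\Phi$ turns \eqref{diagonal} into
$$0 \lra \Hom(E,E') \xrightarrow{\ q_*\ } \Hom(q_*E,q_*E') \lra \Phi(Q) \lra 0,$$
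naturally in $E$ and $E'$. So $q_*$ is faithful on injectives, and $N = N_{q_*}$ has the flat values $\Phi(Q)$.

A section $b \in \zzz(V)$ defines a central element of $\Inj(\Mod(\aaa|_V))$. Its action on $\Phi(Q)$ through $E'$ is $\Phi(t^*b)$, and its action through $E$ is $\Phi(s^*b)$. Hence the Koszul complex of the $\delta b_i$ on $M \otimes_R N(E,E')$ is the image under $\Phi$ of the Koszul complex of the $t^*b_i - s^*b_i$ on $M \otimes_R Q$. It is exact in degrees $0,1,2$, and Proposition \ref{koszul} applies.
\end{proof}

\subsection{\'Etale topoi}\label{paretale}

Let $X$ be a Deligne--Mumford stack, flat over $R$, with quasi-compact separated diagonal. This includes the quasi-separated algebraic spaces. We take $\aaa = \ooo$ and let $\uuu$ consist of the affine schemes \'etale over $X$.

For $V, V_1 \in \uuu$ the map $V \times_X V_1 \lra V \times_R V_1$ is quasi-finite and separated. So $V \times_X V_1$ is a quasi-compact separated scheme. For $V = \Spec B$ the diagonal is open and closed in $V \times_X V$, and we write
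$$V \times_X V = \Delta(V) \amalg W'.$$
Then $Q = \ooo_{W'}$. Let $Z \subset W'$ be the common zero locus of all the $t^*b - s^*b$, $b \in B$. A geometric point of $Z$ is a geometric point of $V$ together with a nontrivial automorphism of its image in $X$.

\begin{proposition}\label{etale}
If $X$ is an algebraic space or is of type \textup{(N)}, then every $V \in \uuu$ is $3$-separating.
\end{proposition}

\begin{proof}
For an algebraic space $Z = \varnothing$. Since $W'$ is quasi-compact, finitely many $t^*b_i - s^*b_i$ have no common zero on it, and their Koszul complex is exact.

For type (N) the scheme $W'$ is noetherian, so finitely many $t^*b_i - s^*b_i$ define $Z$. Let $w \in Z$ lie over $\mathfrak{p} \in \Spec R$. The ring $R_{\mathfrak{p}}$ is noetherian, since $\ooo_{W',w}$ is faithfully flat over it. As $s$ is \'etale, the closed fiber of $R_{\mathfrak{p}} \lra \ooo_{W',w}$ has depth at least $3$. By the depth formula for flat local maps \cite[Theorem 23.3]{Mat}, $M \otimes_R \ooo_{W',w}$ is zero or has depth at least $3$, for every $M \in \mmod(R)$. This holds at all points of $Z$, so the Koszul cohomology vanishes in degrees $< 3$.
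\end{proof}

If $X$ is an arbitrary scheme, we can use as generators those $V$ which map into an affine open subset. For them $V \times_X V$ is affine and the same argument applies. Together with Theorem \ref{theorem}, this proves Theorem \ref{main1}.

\subsection{Quasi-coherent sheaves}\label{parqch}

Let $X$ be flat over $R$ and of type (S) or (N). We keep the notation of \S\ref{paretale}. For the Zariski topology of a scheme, $\uuu$ consists of the affine open subsets and $W' = \varnothing$. The category $\Qch(X)$ is Grothendieck by a theorem of Gabber \cite{Stacks}. So we may take for $\ccc$ in \S\ref{parmodules} the stack of quasi-coherent modules, and we put $\Qch(\bbb|_U) = \ccc_{\bbb}(U)$.

\begin{proof}[Proof of Theorem \ref{main2}]
We claim that $\bbb \mapsto \Qch(\bbb)$ is an equivalence from the full sub-$2$-groupoid of $\Def(\ooo)$ on which $\Qch(\bbb)$ is flat to $\Def(\Qch(X))$. If $\Qch(X)$ is not flat, both sides are empty by (A1). Otherwise the claim follows from Proposition \ref{algebroid} and Theorem \ref{fibered}, in view of Propositions \ref{qchrigid} and \ref{qchflat}(1) below. Combining it with Theorem \ref{main1}, we get (1). Parts (2) and (3) follow from the corresponding parts of Proposition \ref{qchflat}.
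\end{proof}

We will use the following standard fact.
\begin{itemize}
\item[($*$)] Let $E$ be an injective module over a noetherian ring $B$, and $s : W \lra \Spec B$ an \'etale morphism of schemes. Then $s^*E$ is an injective Zariski sheaf of $\ooo_W$-modules.
\end{itemize}
Indeed, by \cite[II, \S7]{Har} it suffices to show that $B_1 \otimes_B E$ is an injective $B_1$-module for $B \lra B_1$ \'etale. Let $\mathfrak{q}$ be a prime of $B_1$ over $\mathfrak{p}$. Flat base change gives $\Ext^1_{B_1}(B_1/\mathfrak{p}B_1, B_1 \otimes_B E) = 0$. Since $(B_1/\mathfrak{p}B_1)_{\mathfrak{q}}$ is the residue field at $\mathfrak{q}$, all the first Bass numbers of $B_1 \otimes_B E$ vanish.

\begin{proposition}\label{qchrigid}
If $\Qch(X)$ is flat, then $q^* : \Qch(U) \lra \Qch(V)$ is rigid for every $q : V \lra U$ in $\uuu^+$.
\end{proposition}

\begin{proof}
An affine scheme is of type (S), so we may suppose that $U = X$ and $V = \Spec B$. As $q$ is quasi-compact and quasi-separated, $q_*$ preserves quasi-coherence. We have $q^*q_*E = E \oplus \Gamma(W',s^*E)$, where $B$ acts through $t$, and the counit is the first projection. So $q_*$ is faithful and
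$$N(E,E') = N_{q_*}(E,E') = \Hom_B(\Gamma(W',s^*E),E').$$
This is a direct summand of $\Hom(q_*E,q_*E')$, and is therefore flat. It is a module over $\Lambda = \Gamma(W',\ooo)$, and $\delta b$ acts on it as $t^*b - s^*b \in \Lambda$. It remains to verify the hypothesis of Proposition \ref{koszul} for $M \otimes_R N$.

Suppose $X$ is of type (S). Let $g : W' \lra V \times_R V$ be the natural map and $\mathcal{J}$ the ideal of the diagonal of $V \times_R V$. The sheaf $g_*\ooo$ is quasi-coherent. By hypothesis $g$ is affine over an open neighborhood of the diagonal. There we have $g_*\ooo/\mathcal{J}g_*\ooo = g_*\ooo_Z = 0$. Away from the diagonal this quotient is zero too. Hence finitely many $t^*b_i - s^*b_i$ generate the unit ideal of $\Lambda$, and their Koszul complex on any $\Lambda$-module is exact.

Suppose $X$ is of type (N). By ($*$), the functor $\Phi(F) = \Hom_B(\Hom_{W'}(F,s^*E),E')$ is exact on $\Qch(W')$, and $M \otimes_R N(E,E') = \Phi(M \otimes_R \ooo_{W'})$. We conclude by Proposition \ref{etale}.
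\end{proof}

\begin{proposition}\label{qchflat}
Let $\bbb$ be a flat deformation of $\ooo$.
\begin{enumerate}
\item For $V \in \uuu$, the category $\Qch(\bbb|_V)$ is flat.
\item $\Qch(\bbb)$ is flat if and only if every injective object of $\Qch(X)$ has a coflat lift in $\Mod(\bbb)$.
\item $\Qch(\bbb)$ is flat if $X$ is of type \textup{(N)}, or is quasi-compact with affine diagonal.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Given an $S_m$-flat lift of $\ooo_V$, its flat lifts to $S_{m+1}$ form a gerbe banded by $J_m \otimes_R \ooo_V$. This gerbe is neutral, because $H^2(V, J_m \otimes_R \ooo_V) = 0$. So $\ooo_V$ lifts to an object $L \in \bbb(V)$. For $Y \in \Qch(\bbb|_V)$ we have $H^1(V,Y(L)) = 0$ by d\'evissage, so $L$ is projective in $\Qch(\bbb|_V)$. Lifting generators of $Y/IY$ shows that $Y$ is a quotient of a sum of copies of $L$. Such sums are flat, and (A1) applies.

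(2) Necessity follows from (A1)--(A3). Conversely, a coflat lift $E$ of a quasi-coherent module is filtered by the $\Hom_S(S_m,E)$, with quotients $\Hom_R(J_m,E_R)$. So it lies in $\Qch(\bbb)$, and Proposition \ref{coflat}(2) applies.

(3) Suppose first that $X$ is quasi-compact. Let $p : V \lra X$ be in $\uuu$ and let $E$ be injective in $\Qch(\bbb|_V)$. By (1), $E$ is a coflat lift of the injective module $E_R$. For $M \in \mmod(R)$ we have
$$R^1p_*\Hom_R(M,E_R) = 0.$$
This is clear if $p$ is affine. For type (N) it holds because, by ($*$), the pullback of $\Hom_R(M,E_R)$ to $V \times_X V_1$ is a $\rHom$-sheaf into an injective, hence Zariski flasque. As $E$ is coflat, d\'evissage gives $R^1p_*\Hom_S(M,E) = 0$ for all $M \in \mmod(S)$. So $\Hom_S(-,p_*E) = p_*\Hom_S(-,E)$ is exact, and $p_*E$ is a coflat lift of the injective object $p_*(E_R)$ of $\Qch(X)$. Every quasi-coherent module embeds in a finite sum of such injectives. By Proposition \ref{coflat}(2), $\Qch(\bbb)$ is flat.

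Now let $X$ be any stack of type (N), and let $E_0$ be injective in $\Qch(X)$. By Proposition \ref{restriction} below, $E_0$ is injective on every quasi-compact open substack. There it has a coflat lift by the previous case, unique up to isomorphism by Proposition \ref{coflat}(1). Well-order a covering of $X$ by quasi-compact open substacks $X_\alpha$. Suppose a lift is given on $X' = \bigcup_{\beta < \alpha} X_\beta$. Since $X_\alpha$ is noetherian, $X' \cap X_\alpha$ is quasi-compact. So on this intersection the given lift is isomorphic to the restriction of a lift on $X_\alpha$, and the two can be glued. Transfinite induction produces a lift on $X$, and (2) applies.
\end{proof}

The object $L$ in (1) is a small projective generator, so $\Qch(\bbb|_V)$ is the module category of its endomorphism ring. Thus $\Qch(\bbb)$ is obtained by gluing module categories, as in \cite{L, DLL}.

For schemes, the remaining statement follows from \cite[II, \S7]{Har}. We include a proof that covers stacks.

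\begin{proposition}\label{restriction}
Let $X$ be of type \textup{(N)} and let $j : U \lra X$ be a quasi-compact open substack. Then $j^* : \Qch(X) \lra \Qch(U)$ preserves injectives.
\end{proposition}

\begin{proof}
We first show that a quasi-coherent $Y$ with $j^*Y \neq 0$ has a nonzero quasi-coherent submodule $F$ such that $F \lra j_*j^*F$ is injective. Start with a nonzero coherent submodule of $j^*Y$ and extend it along a well-ordered covering by quasi-compact opens. Suppose $F$ has been constructed on $X' \supset U$, and let $X_\alpha$ be the next open. Extend $F|_{X' \cap X_\alpha}$ to a coherent $G \subset Y|_{X_\alpha}$ \cite[\S15]{LMB}. Let $\mathcal{I}$ be the ideal of $X_\alpha \setminus X'$. By the Artin--Rees lemma, for large $n$ the module $\mathcal{I}^nG$ has no nonzero local sections supported on $X_\alpha \setminus X'$. Gluing it to $F$ gives the required extension.

Let $E$ be injective and let $T$ be the kernel of $E \lra j_*j^*E$. By the above, an essential extension of $T$ vanishes on $U$. So $T$ equals its injective hull inside $E$, and $E = T \oplus E'$. The injective object $E'$ embeds in $j_*H$, where $H$ is an injective hull of $j^*E$, and the embedding splits. Hence $j^*E = j^*E'$ is a direct summand of $H$.
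\end{proof}

\subsection{Counterexamples}\label{parexamples}

In this last subsection $R = k$ is a field and $S = k[\eps]/(\eps^2)$. We prove the three parts of Theorem \ref{main3}.

\begin{proof}[Proof of Theorem \ref{main3}(1)]
Let $X = U \cup V$ be an open covering of a quasi-separated $k$-scheme, and let $\lambda = [\lambda_{ij}] \in H^1(U \cap V,\ooo)$. Let $\LLL$ be the invertible $\ooo[\eps]$-module on $U \cap V$ with local generators $l_i = (1 + \eps\lambda_{ij})l_j$. Glue the trivial deformations of $\ooo_U$ and $\ooo_V$ by means of $\LLL \otimes -$. This gives a flat deformation $\bbb$ of $\ooo$. Its modules are pairs of $\ooo[\eps]$-modules $Y_U, Y_V$ with an isomorphism $Y_U \cong \LLL \otimes Y_V$ on $U \cap V$.

Suppose $\Qch(\bbb)$ is flat. Then an injective hull $E$ of $\ooo$ in $\Qch(X)$ has a coflat lift $(Y_U,Y_V)$. Multiplication by $\eps$ gives extensions $0 \to E \to Y_U \to E \to 0$ on $U$, and likewise on $V$. Let $e_U \in H^1(U,E)$ and $e_V \in H^1(V,E)$ be the boundaries of the section $1$ of $E$. If $y_i$ are local lifts of $1$ to $Y_V$, then
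$$l_i \otimes y_i - l_j \otimes y_j = l_j \otimes (y_i - y_j + \eps\lambda_{ij}y_i).$$
Therefore
\begin{equation}\label{necessary}
\lambda = e_U - e_V \quad \text{in } H^1(U \cap V,E).
\end{equation}

To violate \eqref{necessary} we use a ring in the style of Verdier's counterexample \cite[II, App.~I]{SGA6}:
$$A = k[x,y,t_1,t_2,\dots]/(x^lt_l,\ y^lt_l \mid l \geq 1), \qquad W = D(x) \cup D(y) \subset \Spec A.$$
For every $A$-module $E \supset A$, the class of $1/xy$ in
$$H^1(W,E) = E_{xy}/(E_x + E_y) = \operatorname{colim}_l E/(x^l,y^l)E$$
is nonzero. Otherwise $(xy)^{l-1} \in x^lE + y^lE$ for some $l$. This gives $t_l(xy)^{l-1} = 0$, which is false in $A$.

For the first example, glue two copies $U, V$ of $\Spec A$ along $W$ and take $\lambda = 1/xy$. Then $e_U = e_V = 0$, so \eqref{necessary} fails.

For the second, let $A'$ be the ring of eventually constant sequences in $A$. View $x,y$ as constant sequences, and let $e_n$ be the idempotent supported at the $n$-th place. In $\Spec A'$ put
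$$U = D(x) \cup D(y), \qquad V = \coprod_n D(e_n) = \coprod_n \Spec A, \qquad X = U \cup V.$$
Then $U \cap V = \coprod_n W$, and we take $\lambda = (1/x^{n+1}y)_n$. We have $H^1(V,E) = 0$. The group $H^1(U,E)$ is a quotient of the cokernel of $E(D(y)) \lra E(D(y))_x$, so $x^ne_U = 0$ for some $n$. But the $n$-th component of $x^n\lambda$ is $1/xy \neq 0$. So \eqref{necessary} fails again.

In both cases $\Qch(\bbb)$ is not flat, and $\Mod(\bbb)$ is not in the image of $\Def(\Qch(X))$.
\end{proof}

The other two parts rest on one observation. Let $\chi$ be a locally constant sheaf of one-dimensional $k$-vector spaces. For any flat deformation $\bbb$ of $\ooo$, the functor $\chi \otimes_k -$ is an $S$-linear autoequivalence of $\Mod(\bbb)$ and of $\Qch(\bbb)$. Hence:
\begin{itemize}
\item[($**$)] In a deformation coming from an algebroid, an $\ooo$-module $Y$ has a flat lift if and only if $\chi \otimes_k Y$ has one.
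\end{itemize}
From now on $\operatorname{char} k \neq 2$.

\begin{proof}[Proof of Theorem \ref{main3}(2)]
Let $P = k[x,y]$ and $T = P_{xy}/(P_x + P_y)$, and let $B = P \oplus T$ with $T^2 = 0$. Put $\mathfrak{m} = (x,y) \oplus T$. In $V = \Spec B$, the complement $W$ of $\mathfrak{m}$ is the punctured plane. The involution $\sigma = -1$ acts freely on $W$. Let $X_0$ be the quotient of $V$ by the \'etale equivalence relation $V \amalg W$ which identifies $w$ with $\sigma w$. It is a quasi-compact quasi-separated algebraic space. An object of $\Qch(X_0)$ is a $B$-module $Y$ with a $\sigma$-equivariant structure $\theta$ on its restriction to $W$. Changing the sign of $\theta$ amounts to tensoring with a rank one local system $\chi$.

We construct a central element of $\Qch(X_0)$ which detects this sign. Let $\tau_n \in T$ be the class of $(xy)^{-n-1}$. Since $xy\tau_{n+1} = \tau_n$, there is a natural $B$-linear map
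$$\rho : Y_{xy} \lra Y, \qquad a/(xy)^n \longmapsto \tau_na.$$
Its image is killed by $T$. Since $y^{n+1}\tau_n = x^{n+1}\tau_n = 0$, its values on $Y_x$ are killed by $y$ and its values on $Y_y$ are killed by $x$. So its values on $\Gamma(W,Y)$ are killed by $\mathfrak{m}$. As $\sigma$ preserves constant terms, the map
$$\eta : Y \lra Y, \qquad a \longmapsto \rho(\theta(a|_W))$$
is $B$-linear. It vanishes over $W$, so it is a morphism in $\Qch(X_0)$, and it is natural in $(Y,\theta)$. The same is true of $\zeta = \eta - \tau_0$. On $\ooo$ we have $\zeta = 0$. On $\chi \otimes_k \ooo$ we have $\zeta = -2\tau_0 \neq 0$.

Put $X = X_0 \times \Spec k[u]/(u^2)$. Let $\ddd$ be the category of objects of $\Qch(X_0)$ with commuting endomorphisms $\eps, u$ satisfying
$$\eps^2 = 0, \qquad u^2 = \eps\zeta.$$
Then $\ddd_k = \Qch(X)$. Every $Y \in \ddd$ is a quotient of the induced object $Y \oplus uY \oplus \eps Y \oplus \eps uY$ (four formal copies of $Y$), which is $S$-flat. So $\ddd$ is a flat deformation.

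The object $\ooo_{X_0}$, with $u = 0$, has the flat lift $\ooo_{X_0}[\eps]$. Suppose $\chi \otimes_k \ooo_{X_0}$ had a flat lift $Y$. Then $uY \subset \eps Y$, so $\eps\zeta = u^2 = 0$ on $Y$. By flatness $\zeta$ vanishes on $Y/\eps Y$, a contradiction. By ($**$), $\ddd$ comes from no algebroid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(3)]
Let $G = \{1,\sigma\}$ act on $P = k[x,y]$ by $\sigma(x) = -x$ and $\sigma(y) = -y$. Then $P$ is a ring $\ooo$ in the topos of $G$-sets. This topos is generated by $V = G$. On the non-diagonal orbit of $V \times V$, the sections $t^*x - s^*x$ and $t^*y - s^*y$ are, up to sign, the regular sequence $2x, 2y$. So $V$ is $2$-separating. Likewise the stack $[\mathbb{A}^2/G]$ satisfies (N) with $2$ in place of $3$. Both $\Mod(\ooo)$ and $\Qch([\mathbb{A}^2/G])$ are the category of modules over $P \rtimes G$.

Consider the following algebra of Crawley-Boevey and Holland \cite{CBH}:
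$$H = (S\langle x,y \rangle \rtimes G)/(xy - yx - \eps(\sigma - 1)).$$
By the diamond lemma it is $S$-free on the monomials $x^iy^j$ and $x^iy^j\sigma$. So $\Mod(H)$ is a flat deformation. The module $k = P/(x,y)$ with $\sigma = 1$ lifts to $S$, with $x = y = 0$. A flat lift of its twist by the sign character would be free of rank one over $S$. On it $x$ and $y$ would commute, whereas $\eps(\sigma - 1) = -2\eps \neq 0$. So there is no such lift, and by ($**$) the deformation comes from no algebroid, on either topos.
\end{proof}

\begin{remark}
Quasi-separatedness enters the proof of Theorem \ref{main2} through the quasi-coherence of direct images. We do not know whether every flat deformation of $\Qch(X)$ comes from an algebroid when $X$ is a scheme which is not quasi-separated.
\end{remark}

\end{document}
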